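\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hyp}{g_{\mathrm{hyp}}}

\begin{document}
\title[Tubed Isometric Embeddings into Hyperbolic Spaces]{Tubed Isometric Embeddings into Hyperbolic Space and into Products of Hyperbolic Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isometric embedding is tubed if its image has a tubular neighborhood of uniform width. Petrunin asked which manifolds of bounded geometry have a tubed isometric embedding into a hyperbolic space, and which have one into a product of hyperbolic planes. We answer both questions. The first kind of embedding exists if and only if the $L^p$-Poincar\'e profile of the manifold is $O(r^{1-1/p})$ for some finite $p$. The second exists if and only if a net of the manifold is a subgraph of a strong product of finitely many trees of bounded degree. The latter condition can fail for a surface of asymptotic Assouad--Nagata dimension one.
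\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Nash \cite{Nash}, every Riemannian manifold is isometric to a submanifold of a Euclidean space. When the manifold is not compact, the submanifold may bend more and more sharply, or return closer and closer to itself. Petrunin \cite{Petrunin} excludes this behavior by calling an embedding \emph{tubed} if its image is closed and, for some $\varepsilon>0$, each point within distance $\varepsilon$ of the image has a unique nearest point in it. He proves that a manifold of bounded geometry has a tubed isometric embedding into a Euclidean space exactly when its volume growth is uniformly polynomial.

The paper \cite{Petrunin} closes with the following question. Given a manifold of bounded geometry, what is a necessary and sufficient condition for it to have a tubed isometric embedding into (1) a hyperbolic space of large dimension, or (2) a product of many hyperbolic planes? Petrunin observes that polynomial growth is sufficient but not necessary in both cases, that $\HH^2\times\R$ fails (1), and that (2) requires finite asymptotic dimension.

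Related results are known for coarse maps. Bonk and Schramm \cite{BS} embed Gromov hyperbolic graphs of bounded degree quasi-isometrically into hyperbolic space. The Poincar\'e profiles of Hume, Mackay and Tessera \cite{HMT} obstruct such maps, and Hume and Mackay \cite{HM} ask, for groups, whether these are the only obstruction. Le Coz \cite{LeCoz} uses the profiles to find graphs of asymptotic dimension one which do not embed coarsely into products of trees of bounded degree. None of these works concerns maps preserving the Riemannian metric.

To state our answer, let $\Gamma$ be a net of $M$, regarded as a graph (cf.\ \S\ref{sec:bg}). For a finite set $S$ of at least two vertices, let $\lambda_p(S)$ be the minimum of $\sum|f(v)-f(w)|^p$, summed over the edges inside $S$, among the functions with $\sum_Sf=0$ and $\sum_S|f|^p=1$.

\begin{thm*}
Let $(M,g)$ be a manifold of bounded geometry, and let $\Gamma$ be a net of $M$.
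\begin{enumerate}
\item $(M,g)$ has a tubed isometric embedding into $\HH^{N+1}$ for some $N$ if and only if $\sup_S|S|\lambda_p(S)<\infty$ for some $p\in(1,\infty)$.
\item $(M,g)$ has a tubed isometric embedding into $(\HH^2)^N$ for some $N$ if and only if $\Gamma$ is a subgraph of a strong product of finitely many trees of bounded degree.
\end{enumerate}
Moreover, there is a surface of bounded geometry and asymptotic Assouad--Nagata dimension one which has no embedding as in (2).
\end{thm*}

The criterion in (1) is a numerical inequality, while the one in (2) is combinatorial. The last assertion shows that it cannot be replaced by finite dimension, even with linear control. We do not try to optimize $N$.

The proof adapts the method by which Usula \cite{Usula} embeds asymptotically hyperbolic manifolds into hyperbolic space. A map $(x,\boldsymbol y)$ into the half-space model is isometric when $|d\boldsymbol y|^2=x^2g-dx^2$. Usula first constructs the function $x$ intrinsically. The tensor which remains to be induced degenerates at infinity, so Nash's theorem does not apply to it. He writes it as the pull-back of a metric $\mathcal G$ on a manifold $\mathcal M$ with one more dimension, subtracting in advance the term which the new variable contributes, and then embeds $\mathcal M$.

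We follow both steps, without a boundary at infinity. In Proposition \ref{prop:height} we build a substitute for the boundary defining function out of the inequality in (1). In Proposition \ref{prop:key} the remaining tensor, which is comparable to $x^2g$ and so has no uniform lower bound, is pulled back from a cone over $M$. Between the two steps we must keep distant parts of $M$ apart. We do so by a version, valid on all scales at once, of the embedding theorem of Krauthgamer and Lee \cite{KL} used by Petrunin.

\section{\label{sec:bg}Bounded geometry}

All manifolds are smooth, connected and complete, and all balls are closed. We say that $(M^m,g)$ has \emph{bounded geometry} if its injectivity radius is positive and its curvature tensor is bounded, together with each of its covariant derivatives. A tensor on $M$ is \emph{uniformly smooth} if it and each of its covariant derivatives are bounded. A uniformly smooth metric $\gamma$ with $g/4\le\gamma\le g$ again has bounded geometry; cf.\ the section ``Uniform Nash's construction'' of \cite{Petrunin}. That section also contains the form of Nash's theorem which we need.

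\begin{thm}[\cite{Petrunin}]\label{thm:nash}
A manifold of bounded geometry has a smooth isometric immersion $\boldsymbol w$ into a Euclidean space such that $\nabla d\boldsymbol w$ is bounded.
\end{thm}

Fix $\iota>0$ so small that normal coordinates are $2$-bi-Lipschitz charts on all balls of radius $10\iota$. A \emph{net} of $M$ is a graph $\Gamma$ whose vertex set $V$ is a maximal $\iota$-separated subset of $M$, two distinct vertices being adjacent when their distance is at most $4\iota$. It is connected, has bounded degree, and is quasi-isometric to $M$.

The next definitions apply to any connected graph $\Gamma$ with vertex set $V$ and degrees at most $\Delta$, where $\Delta\ge2$. We write $v\sim w$ for adjacency. Given $p\in(1,\infty)$, a finite set $S\subset V$ and $f:S\to\R$, put
\[
\E_S(f)=\sum_{\{v,w\}\subset S,\ v\sim w}|f(v)-f(w)|^p .
\]
Thus $\lambda_p(S)$ is the minimum of $\E_S(f)/\sum_S|f|^p$ over the nonzero $f$ with mean zero. The $L^p$-Poincar\'e profile \cite{HMT,HM} is $\Lambda^p(r)=\sup_{|S|\le r}|S|\lambda_p(S)^{1/p}$, so $|S|\lambda_p(S)$ is bounded precisely when $\Lambda^p(r)=O(r^{1-1/p})$.

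\begin{defn}[cf.\ \cite{BST}]
A map from $V$ to a metric space is \emph{$L$-regular} if adjacent vertices have images at distance at most $L$, and the preimages of unit balls have uniformly bounded cardinality. It is \emph{regular} if it is $L$-regular for some $L$.
\end{defn}

Given $x:V\to(0,\infty)$, let $d_x$ be the path metric in which the edge $vw$ has length $\max\{x(v),x(w)\}$, and let $B_x(v,R)$ denote its balls. This is the discrete analogue of $x^2g$.

\begin{defn}
We call $x$ a \emph{height function} if there are constants $\Lambda,C,D\ge1$ such that
\begin{align}
x(v)&\le\Lambda x(w)&&\text{whenever }v\sim w,\label{eq:H1}\\
|\{w\in B_x(v,R):x(w)\ge r\}|&\le C(R/r)^D&&\text{whenever }v\in V,\ 0<r\le R.\label{eq:H2}
\end{align}
\end{defn}

\begin{rem}
A constant is a height function exactly when $\Gamma$ has uniformly polynomial growth. The other model example is a boundary defining function of a conformally compact manifold. Similar conditions appear in the conformal densities of Bonk, Koskela and Rohde \cite{BKR} and in the conformal growth of Lee \cite{Lee}.
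\end{rem}

\section{Tubed submanifolds of hyperbolic spaces}

In this section $\mathcal Y$ denotes either $\HH^{N+1}$ or $(\HH^2)^N$, with metric $g_{\mathcal Y}$. We use half-space coordinates on each factor, so that $\hyp=X^{-2}(dX^2+|d\boldsymbol Y|^2)$. Two points of a factor satisfy
\begin{equation}\label{eq:half}
|P-P'|\le2\,d(P,P')\,X(P)\qquad\text{if }d(P,P')\le1 .
\end{equation}

\begin{lem}\label{lem:tubed}
For an isometric immersion $u:M\to\mathcal Y$, consider the condition that, for some $c,C>0$,
\begin{equation}\label{eq:T}
d_{\mathcal Y}(u(q),u(q'))\le c\quad\Longrightarrow\quad d_M(q,q')\le C\,d_{\mathcal Y}(u(q),u(q')).
\end{equation}
Every tubed embedding satisfies \eqref{eq:T}, and hence restricts to a regular map on a net. Conversely, if $u$ satisfies \eqref{eq:T} and has bounded second fundamental form, then it is a tubed embedding.
\end{lem}

\begin{proof}
Let $u$ be tubed, with width $\varepsilon\le1$. Since nearest points are unique, the distance from $u(M)$ is $C^1$ with unit gradient wherever it lies in $(0,\varepsilon)$. Following its gradient lines, we see that normal geodesics realize the distance from $u(M)$ up to length $\varepsilon$.

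Suppose that $t=d_{\mathcal Y}(u(q),u(q'))\in(0,\varepsilon/3]$. Let $\xi$ be the unit vector at $u(q)$ pointing to $u(q')$, and let $n$ be a unit normal at $u(q)$. The curvature of $\mathcal Y$ lies in $[-1,0]$, so $\psi(s)=\frac12d_{\mathcal Y}(\exp\varepsilon n,\exp s\xi)^2$ satisfies $\psi''\le3$ on $[0,t]$. Therefore
\[
0\le\psi(t)-\psi(0)\le-\varepsilon t\langle n,\xi\rangle+\tfrac32t^2 ,
\]
and $\langle n,\xi\rangle\le1/2$. It follows that the function $h=d_{\mathcal Y}(u(\cdot),u(q'))$ on $M$ has $|\nabla h|\ge1/2$ on $\{0<h\le\varepsilon/3\}$. Its descending gradient line from $q$ reaches $q'$ within length $2t$, which proves \eqref{eq:T}. In particular the images of the points of a net are uniformly separated.

Conversely, \eqref{eq:T} and completeness make $u$ a closed embedding. Let $\kappa$ bound the second fundamental form. Suppose that $P$ has two distinct nearest points $u(q),u(q')$, at distance less than $\varepsilon\le c/2$. Join $q$ to $q'$ by a unit speed geodesic $\sigma$ of length at most $2C\varepsilon$. Then $\frac12d_{\mathcal Y}(P,u\circ\sigma)^2$ has second derivative at least $1-\kappa(1+2C)\varepsilon$. For small $\varepsilon$ it is strictly convex, so it cannot be minimal at both ends.
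\end{proof}

The following proposition contains the Riemannian part of the argument.

\begin{prop}\label{prop:key}
Let $(M,g)$ have bounded geometry, with net $\Gamma$. There is $\varepsilon>0$, independent of $N$, with the following property. If $\Gamma$ has an $\varepsilon$-regular map into $\HH^{N+1}$ (respectively $(\HH^2)^N$), then $(M,g)$ has a tubed isometric embedding into $\HH^{N'+1}$ (respectively $(\HH^2)^{N'}$) for some $N'$.
\end{prop}

\begin{proof}
Choose cut-off functions $\chi_v:M\to[0,1]$, equal to $1$ on $B(v,\iota)$, supported in $B(v,2\iota)$, and with derivatives bounded independently of $v$. Given an $\varepsilon$-regular map $f:V\to\mathcal Y$, define in half-space coordinates
\[
u_0=\sum_v\chi_vf(v)\Big/\sum_v\chi_v .
\]
On $B(v,2\iota)$ only $v$ and its neighbors contribute. We may \emph{normalize at $v$}, that is, move each component of $f(v)$ to $(1,0)$ by a dilation and a horizontal translation. These isometries are affine, so they commute with the averaging. By \eqref{eq:half} we then have $|\nabla^k(u_0-f(v))|\le C_k\varepsilon$ on $B(v,2\iota)$ for all $k\ge0$, with $C_k$ independent of $N$. Hence, for small $\varepsilon$, the tensor $u_0^*g_{\mathcal Y}$ is uniformly smooth, and
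\[
u_0^*g_{\mathcal Y}\le g/4,\qquad d_{\mathcal Y}(u_0,f(v))\le1\ \text{ on }B(v,2\iota).
\]

Next we separate the sheets of $u_0$ by colored charts, as in \cite{Petrunin}. Since $f$ is regular, $V$ has a finite coloring in which distinct vertices with $d_{\mathcal Y}(f(v),f(w))\le3$ have different colors. Identify each $T_vM$ isometrically with $\R^m$, and define the uniformly smooth map $\boldsymbol z=(\boldsymbol z_j)_j$ by
\[
\boldsymbol z_j=\sum_{v\text{ of color }j}\chi_v\cdot(1,\exp_v^{-1}).
\]
Suppose that $d_{\mathcal Y}(u_0(q),u_0(q'))\le1$ and $|\boldsymbol z(q)-\boldsymbol z(q')|\le1/2$. Pick $v$ with $\chi_v(q)=1$, and let $j$ be its color. If $\chi_w$ is nonzero at $q$ or $q'$, then $d_{\mathcal Y}(f(v),f(w))\le3$. So $\boldsymbol z_j=\chi_v\cdot(1,\exp_v^{-1})$ at both points. The first component gives $1-\chi_v(q')\le|\boldsymbol z(q)-\boldsymbol z(q')|$, whence $q'\in B(v,2\iota)$. The remaining components then give
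\begin{equation}\label{eq:z}
d_M(q,q')\le2(1+2\iota)\,|\boldsymbol z(q)-\boldsymbol z(q')| .
\end{equation}

Let $\mathcal Y=(\HH^2)^N$. For small $\eta>0$, the metric $\gamma=g-u_0^*g_{\mathcal Y}-\eta^2|d\boldsymbol z|^2$ is uniformly smooth and at least $g/2$. Let $\boldsymbol w$ be given by Theorem \ref{thm:nash} for $\gamma$. Regard each real coordinate of $(\eta\boldsymbol z,\boldsymbol w)$ as arclength on a geodesic in a new copy of $\HH^2$. Then $u=(u_0,\eta\boldsymbol z,\boldsymbol w)$ is isometric, has bounded second fundamental form, and satisfies \eqref{eq:T} by \eqref{eq:z}. Lemma \ref{lem:tubed} applies.

Now let $\mathcal Y=\HH^{N+1}$, and write $u_0=(x,\boldsymbol y)$. The form $dx/x$ is uniformly smooth, and $dx^2/x^2\le g/4$. For small $\eta>0$, the map $u_1=(x,\boldsymbol y,\eta x\boldsymbol z)$ into a larger half-space satisfies
\[
u_1^*\hyp=u_0^*\hyp+\eta^2\Big|d\boldsymbol z+\boldsymbol z\frac{dx}x\Big|^2\le\frac g2 .
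\]
The tensor which remains to be induced by horizontal coordinates is $G=x^2(g-u_1^*\hyp)$. We lift it to $\mathcal M=(0,\infty)\times M$. Put
\[
\gamma=g-u_1^*\hyp-\frac{dx^2}{x^2},\qquad\mathcal G=ds^2+s^2\gamma,\qquad F(q)=(x(q),q).
\]
Then $F^*\mathcal G=G$, and $\gamma$ is uniformly smooth with $g/4\le\gamma\le g$. Let $\boldsymbol w:(M,\gamma)\to\R^n$ be given by Theorem \ref{thm:nash}, and set
\[
\boldsymbol v=n^{-1/2}\big(\cos\sqrt n\,w_i,\ \sin\sqrt n\,w_i\big)_{i=1}^n .
\]
Since $|\boldsymbol v|=1$ and $|d\boldsymbol v|^2=\gamma$, the map $(s,q)\mapsto s\boldsymbol v(q)$ induces $\mathcal G$. Composing it with $F$, we find that
\[
u=(x,\boldsymbol y,\eta x\boldsymbol z,x\boldsymbol v)
\]
satisfies $u^*\hyp=g$. After normalizing at a vertex, $x$ is close to $1$ near that vertex and the first two derivatives of $u$ are uniformly bounded there. Thus $u$ has bounded second fundamental form.

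Finally, suppose that $t=d(u(q),u(q'))\le1$. Deleting horizontal coordinates does not increase distances, so $d_{\mathcal Y}(u_0(q),u_0(q'))\le1$. By \eqref{eq:half}, both $x$ and $\eta x\boldsymbol z$ change by at most $2t\,x(q)$ between $q$ and $q'$. Hence $|\boldsymbol z(q)-\boldsymbol z(q')|\le2t(\eta^{-1}+\sup|\boldsymbol z|)$. Now \eqref{eq:z} gives \eqref{eq:T}, and Lemma \ref{lem:tubed} applies.
\end{proof}

\section{The main theorem}

Part (1) of the theorem in the introduction is contained in the following statement.

\begin{thm}\label{thm:main}
Let $(M,g)$ have bounded geometry, with net $\Gamma$. The following are equivalent:
\begin{enumerate}
\item $(M,g)$ has a tubed isometric embedding into some $\HH^{N+1}$;
\item $\Gamma$ has a regular map into some $\HH^{N+1}$;
\item $\sup_S|S|\lambda_p(S)<\infty$ for some $p\in(1,\infty)$;
\item $\Gamma$ has a height function.
\end{enumerate}
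\end{thm}

In particular, (1) depends only on the quasi-isometry class of $M$. By \cite{BS}, it holds for every Gromov hyperbolic manifold of bounded geometry, however negative its curvature.

\subsection{Necessity}

Lemma \ref{lem:tubed} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is known \cite{HMT}; here is a direct proof by the balancing argument of Hersch \cite{Hersch}.

\begin{prop}
If $f:V\to\HH^{N+1}$ is regular and $p>N\ge1$, then $|S|\lambda_p(S)$ is bounded.
\end{prop}

\begin{proof}
Let $L$ bound the cardinality of the preimages of unit balls. Since $\lambda_p(S)\le2^p\Delta$, we may assume $|S|\ge2L$. Choose $o\in\HH^{N+1}$ minimizing $\sum_{v\in S}\log\cosh(d(o,f(v))/2)$. In the ball model centered at $o$, the first variation gives $\sum_Sf=0$.

If $v\sim w$, then $|f(v)-f(w)|\le Ce^{-d(o,f(v))}$. At most $Ce^{Nn}$ vertices have $d(o,f(v))\le n$. So each coordinate $f^i$ has $\E_S(f^i)\le C'$, independently of $S$. On the other hand, $|f|\ge\tanh(1/2)$ on at least half of $S$, so some coordinate has $\sum_S|f^i|^p\ge c|S|$. Hence $|S|\lambda_p(S)\le C'/c$.
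\end{proof}

\subsection{Sufficiency}

We first prove (3)$\Rightarrow$(4). In the next two lemmas $\Gamma$ is finite and satisfies $|S|\lambda_p(S)\le A$ for all $S$. The constants depend only on $A,p,\Delta$. The first lemma is a standard dyadic truncation argument in the manner of Maz'ya.

\begin{lem}\label{lem:balanced}
There are $A_1,c_1>0$ such that every $S\subset V$ with $|S|\ge2$ carries a function $f:S\to[0,1]$ with $\E_S(f)\le A_1$ which takes each of the values $0$ and $1$ at least $c_1|S|$ times.
\end{lem}

\begin{proof}
Put $K=8^pA+2^p$. We claim that every $S'$ with $|S'|\ge2$ carries $\psi:S'\to[0,1]$ such that $n=|\{\psi=1\}|$ is positive and
\[
|\supp\psi|\le\min\{Kn,|S'|/2\},\qquad\E_{S'}(\psi)\le Kn/|S'| .
\]
Let $h$ attain $\lambda_p(S')$, and let $t$ be a median of $h$. Then $\sum|h|^p\le2^p\sum|h-t|^p$. So one of the functions $\phi=(h-t)_\pm$ is nonzero and satisfies $|S'|\E_{S'}(\phi)\le2^pA\sum\phi^p$. Its support has at most $|S'|/2$ points. For $k\in\mathbb Z$ put $n_k=|\{\phi\ge2^k\}|$ and $\psi_k=\min\{1,(2^{-k}\phi-1)_+\}$. We have $\sum_k2^{kp}\E_{S'}(\psi_k)\le\E_{S'}(\phi)$ and $\sum\phi^p\le4^p\sum_k2^{kp}n_{k+1}$. Therefore
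\[
\sum_k2^{kp}\big(|S'|\E_{S'}(\psi_k)+n_k\big)\le K\sum_k2^{kp}n_{k+1},
\]
and some $\psi_k$ has the claimed properties.

Let $c_1=1/(4K)$, and start from $f=0$ on $S$. As long as $Z=\{f=1\}$ has fewer than $c_1|S|$ points, apply the claim to $S'=S\setminus Z$, and replace $f$ by $\max\{f,\psi\}$ on $S'$. This enlarges $Z$, and does not increase the energy of the edges meeting $Z$. Since $|S'|>|S|/2$, the inequalities $\E_S(f)\le2K|Z|/|S|$ and $|\supp f|\le K|Z|$ persist. After the last step, $|\supp f|\le Kc_1|S|+|S|/2=3|S|/4$. We can take $A_1=2K$.
\end{proof}

The second lemma replaces counting measures by arbitrary ones. It is an $\ell^p$ analogue of the theorem of Dvo\v r\'ak and Norin \cite{DN} on separators and treewidth.

\begin{lem}\label{lem:weighted}
There are $A_2\ge1$ and $\delta\in(0,1/4]$ such that, for every probability measure $\mu$ on $V$ with atoms of mass at most $1/2$, there is $f:V\to[0,1]$ with
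\[
\E_V(f)\le A_2,\qquad\mu\{f=0\}\ge\delta,\qquad\mu\{f=1\}\ge\delta .
\]
\end{lem}

\begin{proof}
Define $\delta$ and $\eta$ by $12(\Delta+1)\delta=c_1$ and $3p\eta A_1^{1/p}=\delta$. Consider the $C^1$ functional
\[
J(\omega)=\int\omega\,d\mu-\eta^p\E_V(\omega).
\]
Among the functions $\omega:V\to[0,1]$ with $J(\omega)\ge1/2$, which include the constant $1$, choose one minimizing $\sum_V\omega$. Then $J(\omega)=1/2$, $\E_V(\omega)\le\eta^{-p}$, and $\mu\{\omega\ge1/4\}\ge1/4$. If $\mu\{\omega\le1/8\}\ge\delta$, we take $f=\min\{1,(8\omega-1)_+\}$.

Assume then that $\mu\{\omega\le1/8\}<\delta$. The set $S=\{\omega>0\}$ has $\mu(S)>3/4$, so $|S|\ge2$. We claim that every $\phi:S\to[0,1]$ satisfies
\begin{equation}\label{eq:EL}
\frac1{|S|}\sum_S\phi\le4(\Delta+1)a,\qquad a:=\int_S\phi\,d\mu+p\eta\,\E_S(\phi)^{1/p}.
\end{equation}
Extend $\phi$ by zero, and let $S^+$ consist of $S$ and its neighbors. We estimate the derivative of $J$ at $\omega$ in three directions.
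\begin{itemize}
\item In the direction $1_{S^+}$ it equals $\mu(S^+)>3/4$, because every edge on which $\omega$ is not constant lies in $S^+$.
\item In the direction $-\omega$ it is at least $-J(\omega)=-1/2$.
\item In the direction $-\phi$ it is at least $-a$. Indeed, the edges leaving $S$ contribute nonnegative terms, and the edges inside $S$ are estimated by H\"older's inequality and $\E_V(\omega)\le\eta^{-p}$.
\end{itemize}
So if $s>4a$ and $t>0$ is small, the function $\omega+t\big(s(1_{S^+}-\omega)-\phi\big)$ has values in $[0,1]$ and satisfies $J\ge1/2$. Minimality gives $\sum_S\phi\le s|S^+|\le s(\Delta+1)|S|$, which proves \eqref{eq:EL}.

Let $h$ be given by Lemma \ref{lem:balanced} on $S$. Applying \eqref{eq:EL} to $(3h-2)_+$ and to $(1-3h)_+$, we see that $\{h>2/3\}$ and $\{h<1/3\}$ have $\mu$-measure at least $2\delta$. Put $h'=\min\{h,8\omega\}$ on $S$, and $h'=0$ elsewhere. Then $\E_V(h')\le A_1+8^p\eta^{-p}$, and both $\{h'>2/3\}$ and $\{h'<1/3\}$ have measure at least $\delta$. We take $f=\min\{1,(3h'-1)_+\}$.
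\end{proof}

We now construct $x$ one scale at a time, stretching every ball which carries too much mass. Inductions of this general kind are used to construct metrics in the conformal gauge of a compact space \cite{Carrasco}.

\begin{prop}\label{prop:height}
A connected graph of bounded degree with $\sup_S|S|\lambda_p(S)<\infty$ has a height function, with $D=p+1$.
\end{prop}

\begin{proof}
Fix $o\in V$, and put $\Lambda=2\Delta$. It suffices to treat finite graphs, with $x(o)=1$ and constants depending only on $A,p,\Delta$. Indeed, by \eqref{eq:H1}, the functions obtained on the combinatorial balls around $o$ subconverge pointwise to a positive function $x$. Finitely many vertices with $d_x(v,w)\le R$ and $x(w)\ge r$ eventually satisfy these inequalities, with $2R$ and $r/2$, for the approximating functions. So $x$ is a height function.

Let $\Gamma$ be finite, with combinatorial distance $d_\Gamma$. For $a:V\to[0,\infty)$ put $a^*(v)=\max_w\Lambda^{-d_\Gamma(v,w)}a(w)$. Then $a^*\ge a$, $a^*$ satisfies \eqref{eq:H1}, and $\sum(a^*)^p\le2\sum a^p$. Moreover, if $x$ satisfies \eqref{eq:H1}, then
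\begin{equation}\label{eq:local}
a^*(v)>x(v)\quad\Longrightarrow\quad d_x(v,\supp a)\le2\max a .
\end{equation}
To see this, take a shortest combinatorial path $w=w_0,\dots,w_k=v$ from a vertex attaining the maximum in $a^*(v)$, and note that $x(w_i)\le\Lambda^{k-i}x(v)<\Lambda^{-i}a(w)$.

Set
\[
r_n=20^{-n},\qquad\beta=\tfrac12\,20^{-p},\qquad A_3=4\cdot3^pA_2,\qquad Q=2A_3/(\delta\beta)^2 .
\]
We construct functions $x_n$ satisfying \eqref{eq:H1}, starting from $x_0=(1_{\{o\}})^*$. Write $B_n(S,t)$ for the closed $t$-neighborhood of $S$ in $d_{x_n}$, and define the measure
\[
\nu_n(S)=\sum_{w\in S}\min\{1,x_n(w)/r_n\}^p .
\]
We shall arrange that, for all $v\in V$ and $S\subset V$,
\begin{gather}
x_n\le x_{n+1}\le\max\{x_n,3r_{n+1}\},\label{eq:i}\\
\nu_n(B_n(v,r_n))\le Q,\label{eq:ii}\\
\nu_{n+1}(S)\le20^p\nu_n(S)+\tfrac12\nu_n(B_n(S,r_n/2)).\label{eq:iii}
\end{gather}
For $n=0$, \eqref{eq:ii} holds because $\nu_0(V)\le2$.

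Suppose that $x_n$ satisfies \eqref{eq:ii}, and put $r=r_{n+1}$. Starting from $x=x_n$, repeat the following operation as long as some ball $Z=B_x(v,r)$ has $\nu_n(Z)>\beta Q$. Since $\beta Q\ge2$, Lemma \ref{lem:weighted} applies to the normalized restriction of $\nu_n$ to $Z$, and gives a function $f$. Put
\[
a(w)=3r\max_{w'\sim w}|f(w)-f(w')|\quad\text{for }w\in B_x(v,3r),
\]
put $a=0$ elsewhere, and replace $x$ by $\max\{x,a^*\}$. We call $v$ the center of the operation. We have $a^*\le3r$ and $\sum(a^*/r)^p\le A_3$, and \eqref{eq:local} gives $\{a^*>x_n\}\subset B_n(v,9r)$.

Consider $b,b'\in Z$ with $f(b)=0$ and $f(b')=1$. Before the operation their distance is at most $2r$. Afterwards it exceeds $2r$: a path between them of new length at most $2r$ would stay in the old ball $B_x(v,3r)$, and so would have new length at least $3r$. These pairs have $\nu_n\otimes\nu_n$-measure at least $(\delta\beta Q)^2$. Distances only increase, so no pair is counted twice. Hence the process stops. Let $x_{n+1}$ be the result; it satisfies \eqref{eq:i}.

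If the center lies in a set $S'$, the pairs above have $b\in B_n(S',r)$ and $b'\in B_n(b,2r)$. By \eqref{eq:ii}, the number of operations centered in $S'$ is therefore at most
\[
\frac{Q\,\nu_n(B_n(S',r))}{(\delta\beta Q)^2}=\frac{\nu_n(B_n(S',r))}{2A_3}.
\]
Only the operations centered in $S'=B_n(S,9r)$ affect $S$, and each adds at most $A_3$ to $\nu_{n+1}(S)$. The function $x_n$ itself contributes at most $20^p\nu_n(S)$. This proves \eqref{eq:iii}. For $S=B_{n+1}(v,r)$ we have $\nu_n(S)\le\beta Q$ and $B_n(S,r_n/2)\subset B_n(v,r_n)$. So \eqref{eq:iii} gives \eqref{eq:ii} for $n+1$.

By \eqref{eq:i}, the sequence stabilizes at a function $x\le1$ with $x(o)=1$. It remains to check \eqref{eq:H2}, and we may assume $r\le1$ there. Let $k\ge0$ be minimal with $r_k\le r$. By \eqref{eq:i}, $x(w)\ge r$ implies $x_k(w)\ge r_k$, so the left side of \eqref{eq:H2} is at most $\nu_k(B_k(v,R))$. Let $n\ge0$ be maximal with $r_n\ge3R$, or let $n=0$ if $3R>1$. Then $n\le k$ and $20^{k-n}\le1200R/r$. Iterating \eqref{eq:iii}, we get
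\[
\nu_k(B_k(v,R))\le20^{(p+1)(k-n)}\,\nu_n\big(B_n(v,R+\tfrac{10}{19}r_n)\big)\le Q\,(1200R/r)^{p+1}.
\]
The last step uses \eqref{eq:ii} if $3R\le1$, and $\nu_0(V)\le2$ otherwise.
\end{proof}

Next we construct the horizontal coordinates. The argument combines the summation over scales of Assouad \cite{Assouad} with the use of the Local Lemma by Krauthgamer and Lee \cite{KL}; see also \cite{BY}. Assouad's theorem itself does not apply, because $d_x$ need not be doubling. The random functions are built from exponential shifts, as in \cite{MPX}.

\begin{prop}\label{prop:horizontal}
Let $x$ be a height function, and let $\theta\in(0,1)$. There are $N$, $K_0$ and $\boldsymbol y:V\to\R^N$ such that, for all $v,w\in V$, with $d=d_x(v,w)$ and $r=\min\{x(v),x(w)\}$,
\[
|\boldsymbol y(v)-\boldsymbol y(w)|_\infty\le d^\theta,\qquad\text{and}\qquad|\boldsymbol y(v)-\boldsymbol y(w)|_\infty\ge r^\theta\ \text{ if }d\ge K_0^4r .
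\]
\end{prop}

\begin{proof}
Put $E=10D$ and $N=\lceil4(2E+1)/\theta\rceil$. We take $K_0$ large in terms of $C,D,\theta$. By a diagonal argument, after subtracting the value at a base point, it suffices to define $\boldsymbol y$ on a finite subset $V'$ of the metric space $(V,d_x)$.

Let $K_{s+1}=K_s^2$ and $\epsilon_s=K_s^{-2\theta}$. A pair in $V'$ with $d\ge K_0^4r$ has a unique \emph{type} $(s,l)$, with $s\ge0$ and $l\in\mathbb Z$, defined by
\[
K_s^4\le d/r<K_s^8,\qquad3K_s^l\le d<3K_s^{l+1}.
\]
We start from $\boldsymbol y=0$. We treat the finitely many types which occur in order of increasing $s$ and, for fixed $s$, of decreasing $l$. Write $K=K_s$ and $R=K^l$. At the step $(s,l)$ we add to $\boldsymbol y$ a map $\epsilon_sR^\theta\boldsymbol f$, where $\boldsymbol f:V'\to[0,1]^N$ has $(1/R)$-Lipschitz coordinates. We choose it so that, immediately afterwards,
\begin{equation}\label{eq:sep}
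|\boldsymbol y(v)-\boldsymbol y(w)|_\infty\ge\epsilon_sR^\theta K^{-\theta/2}\quad\text{for all pairs of type }(s,l).
\end{equation}

Let us show that this is possible. The pairs of type $(s,l)$ lie in $W=\{w\in V':x(w)\ge RK^{-8}\}$. By \eqref{eq:H2}, a ball of radius $3KR$ contains at most $K^E$ points of $W$. Let $\xi^i_w$, for $w\in W$ and $i\le N$, be independent exponential variables of rate $\lambda=(E+1)\log K$, and put
\[
f^i(v)=\max_{w\in W}\big(\min\{\xi_w^i,1\}-d_x(v,w)/R\big)_+ .
\]
This depends only on the variables indexed by $W\cap B_x(v,R)$. For $v\in W$, outside an event of probability at most $K^Ee^{-\lambda}=1/K$, it equals the maximum of the variables $\xi^i_w-d_x(v,w)/R$ over that set. The density of each of these variables is at most $\lambda$ times its upper tail. So the density of their maximum at $t$ is at most $\lambda$ times the probability that exactly one of them exceeds $t$, and hence at most $\lambda$. Thus $f^i(v)$ lies in a given interval of length $2K^{-\theta/2}$ with probability at most
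\[
2\lambda K^{-\theta/2}+1/K\le K^{-\theta/4}.
\]
For a pair of type $(s,l)$, the vectors $\boldsymbol f(v)$ and $\boldsymbol f(w)$ are independent. So the pair violates \eqref{eq:sep} with probability at most $K^{-N\theta/4}\le K^{-2E-1}$. This event shares variables with at most $2K^{2E}$ such events, itself included. Since $2e/K\le1$, the Lov\'asz Local Lemma \cite[Chapter 5]{AS} provides an outcome in which none of them occurs.

For fixed $s$, all the steps together change a difference $\boldsymbol y(v)-\boldsymbol y(w)$ by at most
\[
\epsilon_s\sum_lK_s^{l\theta}\min\{1,d/K_s^l\}\le4\epsilon_sd^\theta .
\]
As $\sum_s4\epsilon_s\le1$, the upper bound follows. Now take a pair of type $(s,l)$. The later steps with the same $s$ change its difference by at most $2\epsilon_sR^\theta K^{-\theta}$. The steps with larger $s$ change it by at most $8\epsilon_{s+1}d^\theta\le24\epsilon_sR^\theta K^{-\theta}$. By \eqref{eq:sep} and $R\ge K^3r/3$, the final difference is at least
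\[
\tfrac12K^{-5\theta/2}R^\theta\ge\tfrac16K^{\theta/2}r^\theta\ge r^\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only (4)$\Rightarrow$(1) remains. Let $\varepsilon\le1$ be as in Proposition \ref{prop:key}, and let $x$ be a height function. Choose $\theta\in(0,1)$ with $\theta\log\Lambda\le\varepsilon/2$, and take $\boldsymbol y$ from Proposition \ref{prop:horizontal}. Define
\[
f=(x^\theta,\kappa\boldsymbol y):V\to\HH^{N+1},\qquad\kappa=\varepsilon/(2\sqrt N).
\]
If $v\sim w$, join $f(v)$ to $f(w)$ by a vertical segment and a horizontal segment at the greater of the two heights. This path has length at most $\theta\log\Lambda+\kappa\sqrt N\le\varepsilon$.

Suppose that $d(f(v),f(w))\le\kappa/3$. Then $x(w)\ge2^{-1/\theta}x(v)$. By \eqref{eq:half}, we also have $|\boldsymbol y(v)-\boldsymbol y(w)|<\min\{x(v),x(w)\}^\theta$, so $d_x(v,w)<K_0^4x(v)$. For given $v$, \eqref{eq:H2} bounds the number of such $w$ uniformly. A unit ball is covered by a fixed number of balls of radius $\kappa/6$, so $f$ is $\varepsilon$-regular. Proposition \ref{prop:key} concludes the proof.
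\end{proof}

\section{Products of hyperbolic planes}

A graph is a \emph{subgraph of the strong product} of the trees $T_1,\dots,T_k$ if there is an injective map $f=(f_1,\dots,f_k)$ from its vertex set to the product of theirs, such that each $f_i$ sends adjacent vertices to equal or adjacent vertices.

\begin{thm}\label{thm:product}
Let $(M,g)$ have bounded geometry, with net $\Gamma$. Then $(M,g)$ has a tubed isometric embedding into some $(\HH^2)^N$ if and only if $\Gamma$ is a subgraph of a strong product of finitely many trees of bounded degree.
\end{thm}

\subsection{Necessity}

By Lemma \ref{lem:tubed}, it is enough to prove the following.

\begin{prop}\label{prop:trees}
A graph with a regular map into $(\HH^2)^N$ is a subgraph of a strong product of finitely many trees of bounded degree.
\end{prop}

\begin{proof}
Buyalo, Dranishnikov and Schroeder \cite{BDS} prove that every hyperbolic group embeds quasi-isometrically into a finite product of binary trees. Taking a surface group, we see that $\HH^2$ does so too. We obtain a map from our graph to tuples of binary words, with fibres of bounded size, whose components are $L$-Lipschitz for some integer $L\ge1$.

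Replace each word of length $h$ by its prefix of length $L(\lfloor h/L\rfloor-1)_+$, regarded as a vertex of the $2^L$-ary tree. Two words at distance at most $L$ are sent to prefixes of their common prefix, at levels differing by at most one. Their images are therefore equal or adjacent. The fibres still have bounded size. We separate their points by finitely many further factors, each a single edge.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Suppose that $\Gamma$ lies in a strong product of $k$ trees of degree at most $b$, with $b\ge2$. We may take each of them to be the tree of words in $\{0,\dots,b-1\}$. Given $n$, send the word $w_1\cdots w_h$ to the point of $(\HH^2)^n$ with coordinates
\[
X_i=b^{-h/n},\qquad Y_i=\frac1n\sum_{l\le h,\ l\equiv i\ (\mathrm{mod}\ n)}w_l\,b^{-l/n},\qquad i=1,\dots,n .
\]
Appending a letter moves each component by at most $2b/n$. For words of different lengths, the values of $\log X_i$ differ by at least $(\log b)/n$. For distinct words of equal length, some $Y_i$ differs by at least $X_i/n$, by the uniqueness of finite expansions in base $b$. So the images of distinct words are uniformly separated.

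Applying this to every tree, we obtain a $2b\sqrt{k/n}$-regular map $V\to(\HH^2)^{kn}$. For large $n$, Proposition \ref{prop:key} applies.
\end{proof}

\subsection{A surface of dimension one at large scales}

A metric space has \emph{asymptotic Assouad--Nagata dimension at most one} if there is $C$ such that, for every $r\ge1$, it has a coloring with two colors in which each monochromatic chain with steps at most $r$ has diameter at most $Cr$. This property is invariant under quasi-isometries. The following theorem strengthens the graph example of Le Coz \cite{LeCoz}, where the diameter is not required to be linear in $r$.

\begin{thm}
There is a connected graph of bounded degree and asymptotic Assouad--Nagata dimension one which has no regular map into any $(\HH^2)^N$. Consequently, there is a surface of bounded geometry, with the same asymptotic Assouad--Nagata dimension, which has no tubed isometric embedding into any $(\HH^2)^N$.
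\end{thm}

\begin{proof}
We insert expanders into a recursive construction of the type used by Laakso \cite{Laakso}. There are a constant $C_0$ and, for every $n\ge2$, a $3$-regular graph on $W=\{0,1\}^n$ such that
\begin{equation}\label{eq:exp}
\mathbb E_{w,w'}\|\varphi(w)-\varphi(w')\|_1\le C_0\,\mathbb E_{w\sim w'}\|\varphi(w)-\varphi(w')\|_1
\end{equation}
for all $\varphi:W\to\ell^1$. This is the $\ell^1$ form of edge expansion \cite{HLW}.

\emph{The graph.} We define finite graphs $G_j$ with two terminals at distance $\ell_j=4(j+1)!$. Let $G_0$ be a path of length $4$. For $j\ge1$ put $n=\ell_{j-1}/2$, and take \emph{layers} $W\times\{t\}$, for $0\le t\le j$, and \emph{hubs} $h_0,\dots,h_{j+1}$. To the layer $W\times\{t\}$ attach two copies of the binary tree of depth $n$, both with the natural identification of the leaves with $W$, and with roots $h_t$ and $h_{t+1}$. Whenever $t<j$ and $w'$ is equal or adjacent to $w$, join $(w,t)$ to $(w',t+1)$ by a copy of $G_{j-1}$, attached at its terminals. We call these copies \emph{links}. The terminals of $G_j$ are $h_0$ and $h_{j+1}$.

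All degrees are at most $18$, and terminals have degree at most $2$. By induction, every vertex lies on a shortest path between the terminals. Let $\Gamma$ be obtained by joining $G_0,G_1,\dots$ end to end, and let $\tau$ be the distance from its first vertex. In any copy of any $G_j$, the distance from a vertex to a terminal is the difference of their values of $\tau$.

\emph{The dimension.} We claim that a connected set $Z$ on which $\tau$ oscillates by at most $r$ has diameter at most $9r$ in $\Gamma$. This is clear if $Z$ contains one of the vertices at which the $G_j$ were joined. Otherwise, take a copy of some $G_j$ containing $Z$, with $j$ minimal. The case $j=0$ is trivial.

Suppose that $r\ge n$. Every vertex of $G_j$ is within $2n$ of a hub, and the distance between hubs is the difference of their values of $\tau$. So the diameter is at most $r+8n\le9r$.

Suppose that $r<n$. Then $Z$ neither lies in a link nor contains both of its terminals. Hence the part $Z_0$ of $Z$ in the union of the binary trees is connected, and every point of $Z$ is within $r$ of it. If $Z_0$ meets no layer, it is a subtree of diameter at most $2r$. If it contains $(w,t)$, it lies in the two subtrees of depth $\lfloor r\rfloor$ having $(w,t)$ as a leaf. These have the same leaves, so $Z_0$ has diameter at most $4r$. This proves the claim.

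Now color the vertices by the parity of $\lfloor\tau/r\rfloor$. A monochromatic chain with steps at most $r$ has constant $\lfloor\tau/r\rfloor$. Filling it in by shortest paths gives a connected set on which $\tau$ oscillates by at most $3r$. So its diameter is at most $27r$. Since $\Gamma$ is connected and unbounded, its dimension is exactly one.

\emph{The obstruction.} Suppose that $\Gamma$ has a regular map into some $(\HH^2)^N$. By Proposition \ref{prop:trees}, every $G_j$ is a subgraph of the strong product of fixed trees $T_1,\dots,T_k$, of degree at most $b$ with $b\ge2$. Let $d$ be the sum of the tree metrics. Let $s_j\in[0,k]$ be the supremum of $d(f(a),f(a'))/\ell_j$ over all such embeddings $f$ of $G_j$, where $a,a'$ are the terminals.

Fix an embedding $f$ of $G_j$, with $j\ge1$. Let $\sigma_i\subset T_i$ be the path from $f_i(a)$ to $f_i(a')$. Let $\bar d(v,v')$ be the number of edges outside $\sigma_i$ on the path from $f_i(v)$ to $f_i(v')$, summed over $i$. This pseudometric is induced by a map to $\ell^1$. A path in $T_i$ from $f_i(a)$ to $f_i(a')$ crosses every edge of $\sigma_i$. So, for any sequence $w_0,\dots,w_j$ in $W$ whose consecutive terms are equal or adjacent, following $a,(w_0,0),\dots,(w_j,j),a'$ gives
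\begin{equation}\label{eq:defect}
d(f(a),f(a'))+\sum_{t<j}\bar d\big((w_t,t),(w_{t+1},t+1)\big)\le2nk+2nj\,s_{j-1}.
\end{equation}

Choose $w_0$ uniformly, and each $w_{t+1}$ uniformly among the four possibilities. Let $e_t$ be the expectation of the $t$-th term of the sum. By the triangle inequality through $(w',t+1)$, the average of $\bar d((w,t),(w',t))$ over $w\sim w'$ is at most $4e_t$. By \eqref{eq:exp} and Markov's inequality, there is a vertex $v$ such that half of the layer $W\times\{t\}$ lies within $\bar d$-distance $R=8C_0e_t$ of $v$. Each $f_i$ maps this half into the $R$-neighborhood of $\sigma_i\cup\{f_i(v)\}$. Since $f$ is injective,
\[
2^{n-1}\le\big((\ell_j+2)\,b^{R+1}\big)^k .
\]
Now $n=2\cdot j!$, so $\log\ell_j=o(n)$. Hence $e_t\ge2cn$ for all large $j$ and all $t<j$, where $c>0$ depends only on $k,b,C_0$.

Averaging \eqref{eq:defect}, and using $\ell_j=2n(j+1)$, we get $(j+1)s_j\le k+j(s_{j-1}-c)$. Thus $s_j\le s_{j-1}-c/2$ for all large $j$, which contradicts $s_j\ge0$.

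\emph{The surface.} Replace the vertices of $\Gamma$ by spheres with holes, and the edges by cylinders, using finitely many smooth models with matching collars. This gives a surface of bounded geometry quasi-isometric to $\Gamma$. By Lemma \ref{lem:tubed}, a tubed isometric embedding of it into $(\HH^2)^N$ would give a regular map of $\Gamma$.
\end{proof}

\end{document}
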